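\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[Sharp Rates for Wasserstein Least Squares]{Sharp Rates for Wasserstein Least Squares: A Phase Transition in the Number of Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
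We determine the rate of convergence of Wasserstein least squares, with $p$ covariates and responses that are distributions on $\RR^d$, under the template deformation model.
\citet{MLNW} bounded the in-sample error by $n^{-1/2}$ and left the optimality of this bound open.
Under their hypotheses, we prove the rate $1/n$ for $p\le 2$, the rate $(\log n)/n$ for $p=3$, and the rate $n^{-1/2-1/(p-1)}(\log n)^{1/2-1/(p-1)}$ for $p\ge4$.
For $d\ge2$ this is the exact order of the worst-case risk of the estimator, logarithms included, and for $d\ge 2$ and $p\ne3$ it is the exact minimax rate.
In all remaining cases it is the minimax rate up to logarithms.
In particular, the exponent $1/2$ can be improved for each fixed $p$ but not uniformly in $p$, and no estimator attains the parametric rate once there are four covariates.
\end{abstract}

\maketitle

\section{Introduction}
One of the oldest facts about least squares is that its accuracy can be found by counting parameters.
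If $n$ real responses with noise variance $\sigma^2$ are regressed on $p$ linearly independent covariates, then the mean squared error of the fitted values is $\sigma^2p/n$.
Additional covariates change the constant and leave the power of $n$ alone.
This paper asks what becomes of that fact when the responses are probability distributions.

We work in the framework of \citet{MLNW}.
For a probability measure $Q$ on $\RR^{p\times d}$ and $x\in\RR^p$, let $Q_x$ be the law of $B^\top x$ when $B\sim Q$.
Given covariates $x_1,\dots,x_n$ and distributions $\widehat\nu_1,\dots,\widehat\nu_n$ on $\RR^d$, a \textit{Wasserstein least squares} estimator is any
\begin{equation}\label{eq:wls}
\widehat Q\in\argmin_{Q\in\cP_2(\RR^{p\times d})}\frac1n\sum_{i=1}^nW_2^2(\widehat\nu_i,Q_{x_i})\,.
\end{equation}
In the template deformation model \citep{Boissard}, $\widehat\nu_i$ is an estimate of a random warping $\nu_i$ of $Q^\star_{x_i}$, for an unknown $Q^\star$.
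The loss is the in-sample error
\[
\Delta^2(Q):=\frac1n\sum_{i=1}^nW_2^2(Q_{x_i},Q^\star_{x_i})\,.
\]
The main statistical theorem of \citet{MLNW} states that $\E\Delta^2(\widehat Q)\lesssim n^{-1/2}+r_m$, where $r_m$ is the cost of seeing only $m$ samples from each $\nu_i$.
They leave open whether $n^{-1/2}$ is the right order, and some of their simulations, which have $p=2$, decay more like $1/n$.

We show that the answer depends on $p$.
The rate is
\begin{equation}\label{eq:rate}
\rho_n:=\begin{cases}
1/n&\text{if $p\le2$,}\\
(\log n)/n&\text{if $p=3$,}\\
(n\log n)^{\gamma}/n&\text{if $p\ge4$,}
\end{cases}
\qquad\text{where }\gamma:=\frac12-\frac1{p-1}\,.
\end{equation}
For example, their analysis of body mass index data has $p=5$, for which $\rho_n=n^{-3/4}(\log n)^{1/4}$.
The dimension $d$ of the responses does not appear in~\eqref{eq:rate}.

\subsection{Our results and approach}
\subsubsection{The rate of estimation}
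Theorem~\ref{thm:upper} shows that, with no additional assumption,
\[
\E\Delta^2(\widehat Q)\lesssim\rho_n+\frac1n\sum_{i=1}^n\E W_2^2(\widehat\nu_i,\nu_i)\,.
\]
For empirical measures the last term is $O(r_m)$, and it is often smaller.

The difficulty is that $\Delta$ uses a different coupling at each design point, so a small value of $\Delta(Q)$ does not provide a good coupling of $Q$ and $Q^\star$.
We use instead the fact that the moments of $Q_x$ of order at most $K$ are polynomials in $x$ of degree at most $K$.
On the unit sphere these form a space of dimension about $K^{p-1}$.
The component of a deformation that has degree about $K$ moves points by $O(1/K)$, and so it contributes $K^{p-3}/n$ to the error.
All components of higher degree together contribute $K^{-2}\sqrt{(\log K)/n}$.
Summing over dyadic degrees and balancing gives~\eqref{eq:rate}.

\subsubsection{Lower bounds}
Theorem~\ref{thm:lower} shows that no estimator has a better exponent, even if it observes the $\nu_i$ exactly and knows the law of the deformations.
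We build templates whose projections in about $K^{p-1}$ directions can be switched independently between two fixed measures, and a single law of deformations that hides every switch.

The size of a switch is limited by the requirement that the template be a nonnegative measure.
When $d\ge2$, there are many signed measures all of whose projections vanish, and we use them to restore nonnegativity.
This allows switches that are larger by a logarithmic factor, and the resulting bound matches~\eqref{eq:rate} exactly.
Theorem~\ref{thm:critical} shows that for $d\ge 2$ the estimator~\eqref{eq:wls} also incurs the logarithm at $p=3$.

\subsection{Related work}
Regression by lifting curves to the Wasserstein space was proposed by \citet{Karimi}.
\citet{MLNW} developed the general method and its statistical theory, and their bound is the best one we know of for general designs.
We reuse their centering and support arguments.
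Like them, we start from a strong convexity inequality of the type proved by \citet{Chewi} and \citet{Manole}.

For a constant design, \eqref{eq:wls} is an empirical Wasserstein barycenter, about which more is known.
\citet{Bigot} obtain the rate $1/n$ on the line.
\citet{Ahidar} give general rates that deteriorate with the dimension, and \citet{LeGouic} prove a dimension-free rate $1/n$ when the curvature bounds in C3 below satisfy $\beta-\alpha<1$.
Our lower bounds hold for $\alpha$ and $\beta$ arbitrarily close to $1$, so the last result has no counterpart for regression with $p\ge4$.

The link between random coefficient models \citep{BeranHall} and the Radon transform is well established \citep{Hoderlein}, and several of our tools come from integral geometry.
The polynomial dependence of moments on the direction is the Helgason--Ludwig condition \citep{Helgason}.
Orthogonal polynomials diagonalize the Radon transform on a ball \citep{Davison}, and the operators that produce our signed measures with vanishing projections are those of \citet{John}.
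For $d=1$ and a design spread over the sphere, $\Delta$ is a sliced Wasserstein distance, which \citet{ParkSlepcev} compare to a negative Sobolev norm.
Exponents that approach $1/2$ as the dimension grows also occur for convex hulls of ridge functions \citep{SiegelXu}.

\section{Estimation under template deformations}\label{sec:estimation}
We write $|\cdot|$ for the Euclidean and Frobenius norms, and $X$ for the matrix with rows $x_i^\top$.
The model is
\begin{equation}\label{eq:model}
\nu_i=(\nabla\phi_i)_\#Q^\star_{x_i}\,,\qquad i=1,\dots,n\,,
\end{equation}
where the design is fixed and $\phi_1,\dots,\phi_n$ are i.i.d.\ random $C^2$ functions on $\RR^d$.
The following hypotheses are those of \citet{MLNW}.
\begin{enumerate}
\renewcommand{\theenumi}{C\arabic{enumi}}
\item $\phi_i$ is convex, $\phi_i(0)=0$, and $\E|\nabla\phi_i(0)|^2\le d\sigma^2$.
\item $\E\nabla\phi_i(y)=y$ for every $y\in\RR^d$.
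\item $\alpha I\preceq\nabla^2\phi_i\preceq\beta I$ almost surely, where $\alpha>0$.
\item $x_i^\top(X^\top X)^+x_i\le\mu p/n$ for every $i$.
\item $|B^\top x_i|\le M$ for every $i$, for $Q^\star$-almost every $B$.
\end{enumerate}
Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $p,d,\alpha,\beta,\sigma,\mu,M$ and the radius $L$ below.

\begin{theorem}\label{thm:upper}
Assume C1--C5 and $n\ge2$.
Let $\widehat\nu_i$ be any random probability measure supported within distance $L$ of $\nabla\phi_i(0)$.
Then every estimator~\eqref{eq:wls} satisfies
\begin{equation}\label{eq:upper}
\E\Delta^2(\widehat Q)\le C\rho_n+\frac{16\beta}{\alpha^3}\cdot\frac1n\sum_{i=1}^n\E W_2^2(\widehat\nu_i,\nu_i)+2\sigma^2\frac{pd}n\,.
\end{equation}
In particular, if $\widehat\nu_i$ is the empirical measure of $m$ independent samples from $\nu_i$, then
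\[
\E\Delta^2(\widehat Q)\lesssim\rho_n+r_m\,,\qquad
r_m:=\begin{cases}m^{-1/2}&\text{if $d<4$,}\\ m^{-1/2}\log(1+m)&\text{if $d=4$,}\\ m^{-2/d}&\text{if $d>4$.}\end{cases}
\]
\end{theorem}
The proof is in Appendix~\ref{app:upper}.
It uses the independence of the $\phi_i$, but not that they have the same law.

\begin{remark}
The sampling term in~\eqref{eq:upper} adapts to the responses.
If $d=1$ and each $Q^\star_{x_i}$ is supported on an interval, with density uniformly bounded below there, then this term is $O(1/m)$.
For density estimators of smooth responses, \eqref{eq:upper} involves the squared error $W_2^2(\widehat\nu_i,\nu_i)$, where the corresponding bound of \citet{MLNW} involves its square root.
\end{remark}

\section{Optimality of the rate}\label{sec:optimality}
In this section we fix $0<\alpha<1<\beta$, $\sigma\ge0$, $M>0$, and $\mu\ge\mu_0$, where $\mu_0$ depends only on $p$.
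(If $\alpha=1$ or $\beta=1$, then C2 and C3 force the deformations to be translations.)
The responses are observed exactly, that is, $\widehat\nu_i=\nu_i$.

\begin{theorem}\label{thm:lower}
For all large $n$, there exist a design satisfying C4 and a law of $\phi_i$ satisfying C1--C3 such that every estimator $\widetilde Q$, possibly randomized, obeys
\[
\sup_{Q^\star\text{ satisfying C5}}\E\Delta^2(\widetilde Q)\gtrsim
\begin{cases}
1/n&\text{if $p\le3$,}\\
(n\log n)^\gamma/n&\text{if $p\ge4$ and $d\ge2$,}\\
(n/\log n)^\gamma/n&\text{if $p\ge4$ and $d=1$.}
\end{cases}
\]
\end{theorem}
Samples can be simulated from $\nu_i$, so the same bounds hold for sampled responses.

\begin{theorem}\label{thm:critical}
Let $p=3$ and $d\ge2$.
For all large $n$, there is an instance of~\eqref{eq:model} satisfying C1--C5 in which every estimator~\eqref{eq:wls} has $\E\Delta^2(\widehat Q)\gtrsim(\log n)/n$.
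\end{theorem}

These theorems are proved in Appendices~\ref{app:lower} and~\ref{app:critical}.
Together with Theorem~\ref{thm:upper} they give the following statement, in which risks refer to the least favorable design satisfying C4.

\begin{corollary}
If $d\ge2$, then the worst-case risk of Wasserstein least squares is of order $\rho_n$ for every $p$.
If $p\le2$, or if $p\ge4$ and $d\ge2$, then the minimax risk is of order $\rho_n$.
For all $p$ and $d$, the minimax risk lies between $c\rho_n/\log n$ and $C\rho_n$.
\end{corollary}

\begin{remark}[What remains open]
We do not determine the power of the logarithm in the minimax risk when $p=3$, or when $d=1$ and $p\ge4$.
For sampled responses, our results identify the minimax rate when $r_m\lesssim\rho_n$, but not for smaller $m$.
Finally, unlike \citet{MLNW}, we do not track how the constants depend on $p$ and $d$.
\end{remark}

\appendix
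\section{The upper bound}\label{app:upper}
Throughout the appendices, $\BB$ and $\Omega$ are the closed unit balls of $\RR^d$ and $\RR^{p\times d}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textit{Reductions.}
The problem depends on $B$ only through $XB$.
We may therefore replace $p$ by the rank of $X$, which does not increase the order of $\rho_n$, and change coordinates so that $X^\top X=nI$.
Then $|B|^2=\frac1n\sum_i|B^\top x_i|^2$ for every $B$.

Let $v_i=\nabla\phi_i(0)$ and $\bar B=\frac1n\sum_ix_iv_i^\top$.
Translating each $\widehat\nu_i$ by $-v_i$ and $Q$ by $-\bar B$ changes the objective in~\eqref{eq:wls} by an amount independent of $Q$, because $\sum_ix_i(v_i-\bar B^\top x_i)^\top=0$.
So the translate of $\widehat Q$ by $-\bar B$ is a minimizer for the translated data.
Since $\E|\bar B|^2\le\sigma^2pd/n$, we may assume that $\nabla\phi_i(0)=0$, at the price of a factor $2$ and the last term of~\eqref{eq:upper}.

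Next, glue optimal couplings of $B\sim\widehat Q$ with $Y_i\sim\widehat\nu_i$.
By minimality, $B$ is almost surely the ordinary least squares fit to $Y_1,\dots,Y_n$, and hence $|B|^2\le\frac1n\sum_i|Y_i|^2\le L^2$.
Under $Q^\star$ we have $|B|\le M$.
After a dilation of $\RR^d$, both $\widehat Q$ and $Q^\star$ belong to $\cP(\Omega)$.

\textit{The basic inequality.}
Put $\psi_i=\phi_i-|\cdot|^2/2$ and
\[
\cZ(Q):=\frac1n\sum_{i=1}^n\int\psi_i\dd(Q_{x_i}-Q^\star_{x_i})\,,\qquad
\Sigma(\kappa):=\sup_{Q\in\cP(\Omega)}\bigl\{\cZ(Q)-\kappa\Delta^2(Q)\bigr\}\,.
\]
For a function $c_i$ that does not depend on $z$,
\[
\tfrac12|\nabla\phi_i(u)-z|^2=c_i(u)-\psi_i(z)+\bigl[\phi_i(z)-\phi_i(u)-\nabla\phi_i(u)\cdot(z-u)\bigr]\,,
\]
and the bracket lies between $\frac\alpha2|z-u|^2$ and $\frac\beta2|z-u|^2$.
Let $\widehat\pi_i$ be the image of $\widehat\nu_i$ under the $\alpha^{-1}$-Lipschitz bijection $(\nabla\phi_i)^{-1}$.
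Integrate the last identity and optimize over couplings.
The minimality of $\widehat Q$ then gives, for every $Q$,
\begin{equation}\label{eq:basic}
\frac\alpha{2n}\sum_iW_2^2(\widehat Q_{x_i},\widehat\pi_i)-\cZ(\widehat Q)\le\frac\beta{2n}\sum_iW_2^2(Q_{x_i},\widehat\pi_i)-\cZ(Q)\,.
\end{equation}
Take $Q=Q^\star$, and use $W_2^2(\widehat Q_{x_i},\widehat\pi_i)\ge\frac12W_2^2(\widehat Q_{x_i},Q^\star_{x_i})-W_2^2(Q^\star_{x_i},\widehat\pi_i)$ and $W_2(Q^\star_{x_i},\widehat\pi_i)\le\alpha^{-1}W_2(\nu_i,\widehat\nu_i)$.
This yields
\[
\frac\alpha8\Delta^2(\widehat Q)\le\Sigma(\alpha/8)+\frac\beta{\alpha^2n}\sum_iW_2^2(\widehat\nu_i,\nu_i)\,.
\]
Now~\eqref{eq:upper} follows from Proposition~\ref{prop:process} below, with $2^J\asymp n$ if $p\le3$ and $2^{J(p-1)}\asymp\sqrt{n\log n}$ if $p\ge4$.

For empirical measures we may take $L=\beta M$.
By \citet[Theorem~1]{FG}, a measure supported in a ball of radius $L$ and its empirical measure are at expected squared distance at most $C_dL^2r_m$.
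This proves the second claim.
\end{proof}

\begin{proposition}\label{prop:process}
After the above reductions, for every $\kappa>0$ and every integer $J\ge1$,
\[
\E\Sigma(\kappa)\lesssim\frac{\kappa^{-1}+\kappa^{-3}}n\sum_{\ell=0}^J2^{\ell(p-3)}+4^{-J}\sqrt{\frac Jn}\,.
\]
\end{proposition}
\begin{proof}
Discard any zero covariates, and set
\[
\theta_i=x_i/|x_i|\,,\qquad w_i=|x_i|^2/n\,,\qquad f_i(y)=\psi_i(|x_i|y)/|x_i|^2\,.
\]
Then $w_i\le\mu p/n$ and $\sum_iw_i=p$.
The $f_i$ are independent and centered, and their $C^2$ norms on $[-2,2]^d$ are $O(1)$.
With $\delta_i:=Q_{\theta_i}-Q^\star_{\theta_i}$, a signed measure on $\BB$, we have
\[
\cZ(Q)=\sum_iw_i\int f_i\dd\delta_i\,,\qquad\Delta^2(Q)=\sum_iw_iW_2^2(Q_{\theta_i},Q^\star_{\theta_i})\,.
\]
Write $f_i=\sum_{\ell\ge0}f_{i\ell}$ as in Lemma~\ref{lem:poly} below.
Each $f_{i\ell}$ is a centered random polynomial of degree at most $D_\ell=d2^{\ell+1}$.

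\textit{Step 1: high degrees.}
On $\BB$, the function $\sum_{\ell>J}f_{i\ell}$ is $O(4^{-J})$ and has Lipschitz constant $O(2^{-J})$.
Since $\sum_iw_i^2\lesssim1/n$, Lemma~\ref{lem:chain} bounds the contribution of these terms by
\[
2\,\E\sup_{B\in\Omega}\Bigl|\sum_iw_i\sum_{\ell>J}f_{i\ell}(B^\top\theta_i)\Bigr|\lesssim4^{-J}\sqrt{J/n}\,.
\]
From now on, $\ell$ and $\ell'$ range over $\{0,\dots,J\}$.

\textit{Step 2: averaging the noise across the design.}
Split the indices into the classes $I=\{i:\bar w/2<w_i\le\bar w\}$, where $\bar w=2^{-k}\mu p/n$ and $k\ge0$.
Fix one class.
Let $P^\ell$ be the orthogonal projection of $\RR^I$ onto
\[
V_\ell=\{(q(\theta_i))_{i\in I}:q\text{ a polynomial of degree at most }3D_\ell\}\,,
\]
and let $\lambda_{j\ell}=P^\ell_{jj}=\sum_i(P^\ell_{ij})^2\le1$.
The $\theta_i$ lie on the unit sphere, so $\sum_j\lambda_{j\ell}=\dim V_\ell\lesssim2^{\ell(p-1)}$.
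Therefore
\begin{equation}\label{eq:trace}
S_j:=\sum_\ell4^{-\ell}\lambda_{j\ell}\qquad\text{satisfies}\qquad\sum_{j\in I}S_j\lesssim\sum_\ell2^{\ell(p-3)}\,.
\end{equation}
If $g$ is a polynomial of degree at most $D_\ell$, then so is $\theta\mapsto\int g(B^\top\theta)\dd(Q-Q^\star)$.
Hence $\int g\dd\delta_i=\sum_jP^\ell_{ij}\int g\dd\delta_j$.
Applying this to $g=f_{i\ell}$ gives
\begin{equation}\label{eq:transfer}
\sum_{i\in I}w_i\sum_\ell\int f_{i\ell}\dd\delta_i=\bar w\sum_{j\in I}\int u_j\dd\delta_j\,,
\end{equation}
where $u_j=\sum_\ell u_{j\ell}$ and $u_{j\ell}=\sum_{i\in I}(w_i/\bar w)P^\ell_{ij}f_{i\ell}$.
For $y\in\BB$, let
\[
H_j(y):=\sup_{z\in\BB,\,z\ne y}\frac{|u_j(z)-u_j(y)-\nabla u_j(y)\cdot(z-y)|}{|z-y|^{3/2}}\,.
\]
By Young's inequality,
\[
u_j(z)-u_j(y)\le\tfrac\kappa2|z-y|^2+\kappa^{-1}|\nabla u_j(y)|^2+C\kappa^{-3}H_j(y)^4\,.
\]
Integrating against optimal couplings of $Q_{\theta_j}$ and $Q^\star_{\theta_j}$, we see that~\eqref{eq:transfer} is at most
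\[
\kappa\sum_{j\in I}w_jW_2^2(Q_{\theta_j},Q^\star_{\theta_j})+\bar w\sum_{j\in I}\int\bigl(\kappa^{-1}|\nabla u_j|^2+C\kappa^{-3}H_j^4\bigr)\dd Q^\star_{\theta_j}\,.
\]
The second sum does not involve $Q$, and the values of $\bar w$ add up to $O(1/n)$.
In view of~\eqref{eq:trace}, it remains to show that, for all fixed $B\in\Omega$ and $y\in\BB$,
\begin{equation}\label{eq:two}
\sum_{j\in I}\E|\nabla u_j(B^\top\theta_j)|^2\lesssim\sum_{j\in I}S_j\qquad\text{and}\qquad\E H_j(y)^4\lesssim S_j\,.
\end{equation}

\textit{Step 3: the gradients.}
Let $a_{i\ell}(\theta)=\nabla f_{i\ell}(B^\top\theta)$.
This is a polynomial map of degree at most $D_\ell$, and it is $O(2^{-\ell})$ on the sphere.
By independence,
\[
\sum_j\E|\nabla u_j(B^\top\theta_j)|^2\le\sum_i\sum_{\ell,\ell'}\E\sum_jP^{\ell'}_{ij}P^\ell_{ij}\,a_{i\ell}(\theta_j)\cdot a_{i\ell'}(\theta_j)\,.
\]
For $\ell=\ell'$ the innermost sum is $O(4^{-\ell}\lambda_{i\ell})$.
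For $\ell<\ell'$, the vector with entries $P^\ell_{ij}\,a_{i\ell}(\theta_j)\cdot a_{i\ell'}(\theta_j)$, $j\in I$, belongs to $V_{\ell'}$, because $3D_\ell+D_\ell+D_{\ell'}\le3D_{\ell'}$.
It is thus fixed by $P^{\ell'}$, and the innermost sum equals
\[
\lambda_{i\ell}\,a_{i\ell}(\theta_i)\cdot a_{i\ell'}(\theta_i)=O(2^{-\ell-\ell'}\lambda_{i\ell})\,.
\]
Summing over $\ell'\ge\ell$ and using symmetry proves the first part of~\eqref{eq:two}.

\textit{Step 4: the remainders.}
Define $H_{j\ell}$ from $u_{j\ell}$ as $H_j$ was defined from $u_j$, and write $h=2^{-\ell}$ and $\lambda=\lambda_{j\ell}$.
Lemmas~\ref{lem:poly} and~\ref{lem:chain} give the following bounds on fourth moments, where $z\in\BB$ and $k\ge1$:
\begin{gather*}
\|\nabla u_{j\ell}(y)\|_{L^4}\lesssim h\sqrt\lambda\,,\qquad
\Bigl\|\sup_{|z-y|\le h}|\nabla^2u_{j\ell}(z)|\Bigr\|_{L^4}\lesssim\sqrt\lambda\,,\\
\Bigl\|\sup_{|z-y|\le2^kh}|u_{j\ell}(z)|\Bigr\|_{L^4}\lesssim h^2\sqrt{k\lambda}\,.
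\end{gather*}
Use Taylor's theorem where $|z-y|\le h$, and the triangle inequality on each shell $2^{k-1}h<|z-y|\le2^kh$.
We get
\[
\|H_{j\ell}(y)\|_{L^4}\lesssim\sqrt{h\lambda}\,\Bigl(1+\sum_{k\ge1}\bigl(2^{-3k/2}\sqrt k+2^{-k/2}\bigr)\Bigr)\lesssim\sqrt{h\lambda}\,.
\]
Finally $\lambda_{j\ell}\le\min(1,4^\ell S_j)$, so
\[
\|H_j(y)\|_{L^4}\lesssim\sum_\ell\min(2^{-\ell},2^\ell S_j)^{1/2}\lesssim S_j^{1/4}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
There are linear maps $f\mapsto f_\ell$, $\ell\ge0$, from $C^2([-2,2]^d)$ to polynomials of degree at most $d2^{\ell+1}$, such that on $\BB$ we have $f=\sum_\ell f_\ell$ and $|\nabla^kf_\ell|\lesssim2^{\ell(k-2)}\|f\|_{C^2}$ for $0\le k\le3$.
\end{lemma}
\begin{proof}
Let $F(t)=f(2\cos t_1,\dots,2\cos t_d)$.
Choose a smooth $\zeta$ that is even in each variable, equal to $1$ on $[-1,1]^d$, and supported in $[-2,2]^d$.
Obtain $G_\ell$ by multiplying the Fourier coefficients of $F$ by $\zeta(2^{-\ell}\,\cdot)$, and put $G_{-1}=0$.
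The multiplier $\zeta$ corresponds to an even Schwartz kernel of integral one, so $\|F-G_\ell\|_\infty\lesssim4^{-\ell}\|f\|_{C^2}$.
Bernstein's inequality gives the stated bounds for $G_\ell-G_{\ell-1}$ in the variable $t$.
This trigonometric polynomial is even in each variable, so it is a polynomial $f_\ell$ in $y=(2\cos t_1,\dots,2\cos t_d)$.
The change of variables $y\mapsto t$ is smooth on $\BB$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $F_i$ be independent centered random functions on a subset $T$ of a ball of radius $t$ in $\RR^D$.
If $|F_i|\le c_i$ and $F_i$ is $(c_i/h)$-Lipschitz, then
\[
\Bigl\|\sup_T\Bigl|\sum_iF_i\Bigr|\Bigr\|_{L^4}\le C_D\Bigl(\sum_ic_i^2\Bigr)^{1/2}\sqrt{\log(2+t/h)}\,.
\]
\end{lemma}
\begin{proof}
Normalize so that $\sum_ic_i^2=1$.
By Hoeffding's inequality, the sum is sub-gaussian at each point, and its increments are sub-gaussian for the metric $\min(2,|y-y'|/h)$.
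The covering numbers for this metric are at most $(1+Ct/(h\eps))^D$.
The tail form of Dudley's bound \citep[Theorem~8.1.6]{Vershynin} gives the result.
\end{proof}

\section{Minimax lower bounds}\label{app:lower}
It suffices to treat $d\in\{1,2\}$, since we may append zero columns to $B$ and let the deformations fix the new coordinates.
By dilation, we may also choose $M$ to be any constant.
The construction for $p\ge4$ is summarized in the next proposition.
We call a measure on $\RR^d$ \textit{radial} if it is invariant under the orthogonal group.

\begin{proposition}\label{prop:cube}
Let $p\ge4$ and $d\in\{1,2\}$.
For every large integer $K$, there exist $N\asymp K^{p-1}$ unit vectors $\theta_k\in\RR^p$ with $\frac1N\sum_k\theta_k\theta_k^\top\succeq c_pI$, a number $\eps>0$ with
\[
\eps^2\asymp\frac{\log K}N\quad\text{if $d=2$,}\qquad\eps^2\asymp\frac1{N\log K}\quad\text{if $d=1$,}
\]
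and radial probability measures $\pi_+,\pi_-$ on $\RR^d$ such that:
\begin{enumerate}
\item For at least $99\%$ of $s\in\{\pm1\}^N$, there is $Q^s\in\cP(3\Omega)$ with $Q^s_{\theta_k}=\pi_{s_k}$ for all $k$.
\item $W_2(\pi_+,\pi_-)\gtrsim\eps/K$.
\item For some random $\phi$ satisfying C1--C3 with $\nabla\phi(0)=0$, the laws of the random measures $(\nabla\phi)_\#\pi_+$ and $(\nabla\phi)_\#\pi_-$ are at squared Hellinger distance $O(\eps^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $p\le3$, let the $x_i$ cycle through the standard basis.
Let $Q^\star=\delta_{tB_0}$, where all rows of $B_0$ equal one unit vector.
Let $\nabla\phi_i(y)=\xi_iy$, where $\xi_i$ has mean one and a density whose square root is smooth and supported in $[\alpha,\beta]$.
The data amount to $t\xi_1,\dots,t\xi_n$, and the squared Hellinger distance between the laws of $t\xi_1$ and $\xi_1$ is $O((1-t)^2)$.
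Le Cam's two-point method with $t\in\{1,1-cn^{-1/2}\}$ gives the bound $c/n$.

For $p\ge4$ we follow Assouad's method \citep[Chapter~2]{Tsybakov}.
Choose
\[
K=\bigl\lceil C_0(n\log n)^{1/(2p-2)}\bigr\rceil\text{ if $d=2$,}\qquad K=\bigl\lceil C_0(n/\log n)^{1/(2p-2)}\bigr\rceil\text{ if $d=1$.}
\]
Then $\eps^2n/N$ is of constant order, and it is as small as we wish if $C_0$ is large.
Let the design repeat each $\theta_k$ either $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$ times, so that C4 holds.
Draw $s$ uniformly from $\{\pm1\}^N$, and let $\nu_i=(\nabla\phi_i)_\#\pi_{s_k}$ when $x_i=\theta_k$, with $\phi_i$ as in part~(3).
Only the responses at $\theta_k$ depend on $s_k$.
For large $C_0$, their joint laws under $s_k=1$ and $s_k=-1$ are within $1/2$ in total variation.
Hence any guess of $s_k$ is wrong with probability at least $1/4$.

Given $\widetilde Q$, guess $s_k$ according to which of $\pi_\pm$ is closer to $\widetilde Q_{\theta_k}$.
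The expected number of mistakes is at least $N/4$, and the sign vectors excluded in part~(1) account for at most $N/100$ of this.
So under some $Q^\star=Q^s$ the expected number of mistakes is at least $N/5$.
Each mistake forces $W_2(\widetilde Q_{\theta_k},Q^s_{\theta_k})\ge\frac12W_2(\pi_+,\pi_-)$.
Thus $\E\Delta^2(\widetilde Q)\gtrsim\eps^2/K^2\asymp K^{p-3}/n$, which is the claim because $\gamma=(p-3)/(2p-2)$.
\end{proof}

We now prove Proposition~\ref{prop:cube}, postponing one lemma to Section~\ref{sec:riesz}.

\subsection{Signed measures with prescribed projections}
We need the following facts about the Jacobi polynomials $P_K^{(a,b)}$ with fixed $a,b\ge-1/2$ \citep[Chapter~IV and Theorems~7.32.2 and~8.21.13]{Szego}.
For $0<r<1$,
\begin{equation}\label{eq:J1}
\sqrt K\,|P_K^{(a,b)}(2r^2-1)|\lesssim(1-r^2)^{-a/2-1/4}\min(1/r,K)^{b+1/2}\,.
\end{equation}
If $Kr\sqrt{1-r^2}\ge1$, then
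\begin{equation}\label{eq:J2}
\sqrt K\,P_K^{(a,b)}(2r^2-1)=\mathcal A(r)\Bigl[\cos(K'\arccos r+\gamma_0)+O\Bigl(\frac1{Kr\sqrt{1-r^2}}\Bigr)\Bigr]\,,
\end{equation}
where $\mathcal A(r)=\pi^{-1/2}(1-r^2)^{-a/2-1/4}r^{-b-1/2}$, $K'=2K+a+b+1$, and $\gamma_0$ is a constant.
Moreover $P_K^{(a,b)}(1)\asymp K^a$, and
\begin{equation}\label{eq:J3}
\begin{gathered}
(P_K^{(a,b)})'=\tfrac12(K+a+b+1)P_{K-1}^{(a+1,b+1)}\,,\\
\bigl[(1-t)^{a+1}(1+t)^{b+1}P_{K-1}^{(a+1,b+1)}(t)\bigr]'=-2K(1-t)^a(1+t)^bP_K^{(a,b)}(t)\,.
\end{gathered}
\end{equation}

Let $q=10p$, and let $B$ consist of the first $p$ rows of a uniform point on the unit sphere of $\RR^{q\times d}$.
Its density $\varrho$ on $\Omega$ is proportional to $(1-|B|^2)^{d(q-p)/2-1}$.
Set
\[
a=\frac{d(q-1)}2-1\,,\qquad b=\frac d2-1\,,\qquad f(r)=\sqrt K\,P_K^{(a,b)}(2r^2-1)\,.
\]
For unit vectors $\theta,\theta'$, the variables $Y=B^\top\theta$ and $Y'=B^\top\theta'$ satisfy the classical product formula
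\begin{equation}\label{eq:product}
\E[f(|Y|)\mid Y']=\frac{f(|\theta\cdot\theta'|)}{f(1)}f(|Y'|)\,.
\end{equation}
Indeed, $Y=tY'+\sqrt{1-t^2}\sqrt{1-|Y'|^2}\,Z$, where $t=\theta\cdot\theta'$ and $Z$ is radial and independent of $Y'$.
The conditional expectation therefore maps polynomials in the squared norm to such polynomials, without raising the degree.
It is self-adjoint because $(Y,Y')$ is exchangeable, so the orthogonal polynomials are its eigenfunctions.
The variable $2|Y|^2-1$ has the Jacobi weight with parameters $(a,b)$, and setting $|Y'|=1$ identifies the eigenvalue.

Let $\theta_1,\dots,\theta_N$ be a maximal set of unit vectors with $\sin\angle(\theta_k,\theta_l)\ge\Lambda/K$ for $k\ne l$, where $\Lambda\ge1$.
Let $\Gamma_{kl}=f(|\theta_k\cdot\theta_l|)/f(1)$.
By~\eqref{eq:J1}, $|\Gamma_{kl}|\lesssim(K\sin\angle(\theta_k,\theta_l))^{-a}$ for $k\ne l$.
At most $C2^{j(p-1)}$ indices $l$ have $\sin\angle(\theta_k,\theta_l)\le2^j\Lambda/K$, and $a>p$.
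So we may fix $\Lambda$, depending only on $p$, such that $\sum_{l\ne k}|\Gamma_{kl}|\le1/2$ for all $k$.
Then the symmetric matrix $\Theta=\Gamma^{-1}$ has absolute row sums, and hence operator norm, at most $2$.

Comparing volumes gives $N\asymp K^{p-1}$.
It also shows that, if $E$ is a $p\times j$ matrix with orthonormal columns and $j\in\{1,2\}$, then
\begin{equation}\label{eq:count}
\#\{l:|E^\top\theta_l|\le t\}\lesssim t^jN\qquad\text{for all $t\ge1/K$.}
\end{equation}
The case $j=1$ implies $\frac1N\sum_k\theta_k\theta_k^\top\succeq c_pI$.

Define
\[
g_l(B)=\varrho(B)f(|B^\top\theta_l|)\,,\qquad\widetilde g_k=\sum_l\Theta_{kl}g_l\,.
\]
These functions are supported in $\Omega$ and have Lipschitz constant at most $K^C$.
Since $1-|B^\top\theta_l|^2\ge1-|B|^2$, the bound~\eqref{eq:J1} and the choice of $q$ give
\begin{equation}\label{eq:gbound}
|g_l(B)|\lesssim(1-|B|^2)\min(|B^\top\theta_l|^{-1},K)^{(d-1)/2}\qquad\text{on $\Omega$.}
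\end{equation}
By~\eqref{eq:product}, the projection of $\widetilde g_k\dd B$ in direction $\theta_l$ vanishes for $l\ne k$.
For $l=k$ it is the radial signed measure under which $r=|y|$ has density
\[
v(r)=c\,r^{d-1}(1-r^2)^af(r)\,,\qquad0\le r\le1\,.
\]
By~\eqref{eq:J3}, $V(r):=\int_0^rv=-c'K^{-1/2}r^d(1-r^2)^{a+1}P_{K-1}^{(a+1,b+1)}(2r^2-1)$.
From~\eqref{eq:J1}--\eqref{eq:J3} we obtain
\begin{equation}\label{eq:v}
|v|\lesssim1\,,\quad|v'|\lesssim K\,,\quad|V|\lesssim\frac1K\,,\quad\int_0^1|V|\gtrsim\frac1K\,,\quad v(1)=V(1)=0\,.
\end{equation}

\subsection{The templates}
Call an integrable function $G$ on $\RR^{p\times d}$ \textit{invisible} if the image of $G\dd B$ under $B\mapsto B^\top x$ is zero for every $x$.
We will take
\begin{equation}\label{eq:template}
Q^s=\bar Q+\Bigl(\eps\sum_ks_k\widetilde g_k+G_s\Bigr)\dd B\,,
\end{equation}
where $G_s$ is invisible and supported in $\Omega$, and $\bar Q\in\cP(3\Omega)$ is invariant under left and right multiplication by orthogonal matrices.
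For unit $\theta$, the density $\lambda$ of $|B^\top\theta|$ under $\bar Q$ will be continuous on $[0,1]$ and will satisfy
\begin{equation}\label{eq:lambda}
\lambda(r)\gtrsim1\,,\qquad|\lambda^{(j)}(r)|\lesssim r^{-j}\qquad(0<r\le1,\ j=0,1,2)\,.
\end{equation}
Let $\pi_\pm$ be the radial measures under which $|y|$ has density $\lambda\pm\eps v$.
Then $Q^s_{\theta_k}=\pi_{s_k}$, and $W_2(\pi_+,\pi_-)\ge2\eps\int|V|\gtrsim\eps/K$.
This proves part~(2).
Part~(1) follows once $Q^s$ is shown to be nonnegative for $99\%$ of $s$.

If $d=1$, let $\bar Q$ be uniform on $2\Omega$, so that $\lambda\propto(4-r^2)^{(p-1)/2}$, and let $G_s=0$.
By~\eqref{eq:gbound} and Lemma~\ref{lem:chain}, $\E\sup_\Omega|\sum_ks_k\widetilde g_k|\lesssim\sqrt{N\log K}$ for uniformly random $s$.
Markov's inequality shows that $\eps=c(N\log K)^{-1/2}$ is admissible.

If $d=2$, let $\vol(B)=\det(B^\top B)^{1/2}$.
When $B$ has rank two, let the columns of $E_B$ be an orthonormal basis of its range.
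The smaller singular value of $B\in\Omega$ is at least $\vol(B)$, so
\begin{equation}\label{eq:volume}
|B^\top\theta|\ge\vol(B)\,|E_B^\top\theta|\,.
\end{equation}
In terms of the columns, $\vol(B)=|b_1|\operatorname{dist}(b_2,\RR b_1)$, and so $\int_\Omega\vol^{-2}<\infty$ because $p\ge4$.
Let $B_0$ have density proportional to $1/\vol$ on $\Omega$.
Let $R$ be independent of $B_0$, with a density $\zeta$ that is smooth on $[0,\infty)$, positive on $[0,2]$, and supported in $[0,3]$.
Let $\bar Q$ be the law of $RB_0$.

Then $\lambda(r)=\E[\xi^{-1}\zeta(r/\xi)]$ with $\xi=|B_0^\top\theta|$.
The law of $\xi$ does not depend on $\theta$, and averaging over $\theta$ with the help of~\eqref{eq:volume} gives $\E\xi^{-1}\lesssim\int_\Omega\vol^{-2}<\infty$.
Since also $\xi\ge1/2$ with positive probability, $\lambda$ is continuous and satisfies~\eqref{eq:lambda}.
By homogeneity, the density of $\bar Q$ is at least $c/\vol$ on $\Omega$.
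The next lemma therefore makes~\eqref{eq:template} nonnegative, with $\eps$ a small constant multiple of $\eta$.

\begin{lemma}\label{lem:riesz}
Let $d=2$ and $\eta^2=c_1(\log K)/N$, where $c_1$ is a small constant.
For a fraction $1-o(1)$ of $s\in\{\pm1\}^N$, there is an invisible $G$ supported in $\Omega$ such that $\eta\sum_ks_k\widetilde g_k+G\ge-2/\vol$ almost everywhere.
\end{lemma}

\subsection{The deformations}
We prove part~(3).
Suppose that $T\in C^1([0,\infty))$, $T(0)=0$, and $\alpha\le T'\le\beta$.
Then $\phi(y)=\int_0^{|y|}T$ is $C^2$ and satisfies C3, and $\nabla\phi$ acts on radial measures by applying $T$ to the radius.
So it is enough to construct a suitable random $T$ of this kind with $\E T=\Id$.

Let $S$ be the increasing map that sends $\lambda-\eps v$ to $\lambda+\eps v$ on $[0,1]$, extended by the identity on $[1,\infty)$.
It is $C^1$ because $v(1)=V(1)=0$.
With $h(r)=\min(r,1/K)$, we claim that on $(0,1)$
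\begin{equation}\label{eq:S}
|S-\Id|\lesssim\eps h\,,\qquad|S'-1|\lesssim\eps\,,\qquad|S''|\lesssim\eps/h\,.
\end{equation}
The first bound holds because $|V|\lesssim h$ and $\lambda\gtrsim1$.
For the others, write $\lambda\pm\eps v=\lambda e^{\xi_\pm}$.
By~\eqref{eq:v} and~\eqref{eq:lambda}, $|\xi_\pm|\lesssim\eps$ and $|\xi_\pm'|\lesssim\eps/h$, and we have
\[
\log S'=(\log\lambda-\log\lambda\circ S)+\xi_--\xi_+\circ S\,.
\]
The term in parentheses is $O(|S(r)-r|/r)=O(\eps)$, which gives the second bound.
Its derivative is then $O(|S(r)-r|/r^2+\eps/r)=O(\eps/r)$, which gives the third.
It follows from~\eqref{eq:S} that, with $r'=S^{-1}(r)$,
\[
(S-2\,\Id+S^{-1})'(r)=S'(r)-S'(r')+\frac{(S'(r')-1)^2}{S'(r')}=O(\eps^2)\,.
\]

Let $\tau=\lfloor c_2/\eps\rfloor$ and $U=\Id-\tau^2(S-2\,\Id+S^{-1})$.
If $c_2$ is small enough, then for $|j|\le\tau$ the iterates $S^j$ and the maps $U\circ S^j$ have derivatives in $[\alpha,\beta]$.
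We let $T=S^j$ with probability $w_j$ and $T=U\circ S^j$ with probability $w_j'$, where, writing $u=\tau-|j|$ and $Z=8\tau^3+8\tau$,
\[
Zw_j'=u^4/\tau^2\,,\qquad Zw_j=12u^2+2-u^4/\tau^2\qquad\text{for $|j|<\tau$,}
\]
$Zw_{\pm\tau}=1$, and all other weights are zero.
Direct computation gives
\[
w_j+w_j'-\tau^2(w_{j+1}'-2w_j'+w_{j-1}')=\mathbf 1\{j=0\}\qquad\text{for all $j\in\mathbb Z$.}
\]
Summing this identity shows that the weights add up to one.
Multiplying it by $S^j$ and summing shows that $\E T=\Id$.

Since $S$ sends $\pi_-$ to $\pi_+$, applying $S^j$ or $U\circ S^j$ to $\pi_+$ is the same as applying $S^{j+1}$ or $U\circ S^{j+1}$ to $\pi_-$.
The squared Hellinger distance in part~(3) is therefore at most
\[
\sum_j\Bigl[\bigl(\sqrt{w_{j+1}}-\sqrt{w_j}\bigr)^2+\Bigl(\sqrt{w'_{j+1}}-\sqrt{w'_j}\Bigr)^2\Bigr]\lesssim\frac\tau Z\lesssim\eps^2\,,
\]
because the sequences $(Zw_j)^{1/2}$ and $(Zw_j')^{1/2}$ have bounded increments.
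This completes the proof of Proposition~\ref{prop:cube}.

\subsection{Restoring nonnegativity when $d=2$}\label{sec:riesz}
\begin{proof}[Proof of Lemma~\ref{lem:riesz}]
We use a Riesz product, the classical device for building a nonnegative function with a prescribed linear part.
We will show that its terms of higher order are invisible up to a small error.
Let $\delta=K^{-c_0}$, where $c_0>0$ is a small constant.
The exponents in bounds of the form $\delta^{-C}$ below do not depend on $c_0$.

For $B\in\Omega$ of rank two, set $y_l=B^\top\theta_l$ and $\omega_l=\min(|E_B^\top\theta_l|^{-1},K)^{1/2}\ge1$.
By~\eqref{eq:count},
\begin{equation}\label{eq:omega}
\frac1N\sum_l\omega_l^3\lesssim1\,.
\end{equation}

\textit{Step 1: replacing $g_l$ by an oscillating function.}
Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Define
\begin{gather*}
A_l=\chi\Bigl(\frac{1-|B|^2}\delta\Bigr)\chi\Bigl(\frac{\vol(B)}\delta\Bigr)\chi\Bigl(\frac{|y_l|}{\delta^2}\Bigr)\vol(B)\varrho(B)\mathcal A(|y_l|)\,,\\
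\Phi_l=\arccos|y_l|+\gamma_0/K'\,,\qquad h_l=A_l\cos(K'\Phi_l)\,,\qquad e_l=h_l-\vol\cdot\,g_l\,.
\end{gather*}
On the support of $A_l$, the derivatives of order at most four of $A_l$, $\Phi_l$ and $\vol^{\pm1}$ are $O(\delta^{-C})$.
By~\eqref{eq:gbound} and~\eqref{eq:volume},
\[
|A_l|+|\vol\cdot\,g_l|\lesssim(1-|B|^2)\vol(B)^{1/2}\omega_l\,.
\]
So $|e_l|\lesssim\delta^{1/2}\omega_l$ if $1-|B|^2\le2\delta$ or $\vol(B)\le2\delta$.
At any other $B$, the asymptotic formula~\eqref{eq:J2} gives $|e_l|\lesssim\omega_l/(K\delta^3)$ unless $|y_l|\le2\delta^2$.
The exceptional indices have $|E_B^\top\theta_l|\le\delta$, so they form a fraction $O(\delta^2)$ of all indices.
By H\"older's inequality and~\eqref{eq:omega}, $\frac1N\sum_le_l^2\lesssim\delta^{2/3}$ everywhere.

\textit{Step 2: products are nearly invisible.}
We claim that for $j\ge2$ and $\mathbf l=(l_1,\dots,l_j)\in[N]^j$ there is a smooth function $e_{\mathbf l}$, supported in $\Omega$ and symmetric in the indices, such that $(h_{l_1}\cdots h_{l_j}-e_{\mathbf l})/\vol$ is invisible and, almost everywhere,
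\begin{equation}\label{eq:errors}
\sum_{\mathbf l\in[N]^j}e_{\mathbf l}^2\le(CN)^j\delta^{1/3}\,,\qquad\sum_{\mathbf l\in[N]^j}|\nabla e_{\mathbf l}|^2\le(CN)^jK^C\,.
\end{equation}
By Step~1, the Lipschitz functions $e_l$ satisfy~\eqref{eq:errors} with $j=1$.

For each pair $\iota=(u,u')$ of row indices with $u<u'$, let $\square_\iota=\partial_{B_{u1}}\partial_{B_{u'2}}-\partial_{B_{u'1}}\partial_{B_{u2}}$.
This operator annihilates every smooth function of $B^\top x$.
Integrating by parts, $\square_\iota F$ is invisible for every smooth compactly supported $F$.

The product $h_{l_1}\cdots h_{l_j}$ is the average, over $2^j$ choices of signs, of the real parts of $Ae^{\mathrm iK'\Phi}$, where $A=\prod_iA_{l_i}$ and $\Phi=\sum_i\pm\Phi_{l_i}$.
Let $D_\iota$ be the $2\times2$ minors of the matrix $\nabla\Phi\in\RR^{p\times2}$, so that $\sum_\iota D_\iota^2=\vol(\nabla\Phi)^2$.
Put
\[
F_\iota=\frac{AD_\iota\,e^{\mathrm iK'\Phi}}{K'^2\vol(B)\,(\vol(\nabla\Phi)^2+\delta^{12})}\,.
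\]
When both derivatives in $\square_\iota$ fall on the exponential, the leading term is multiplication by $-K'^2D_\iota$.
Hence
\begin{equation}\label{eq:wkb}
Ae^{\mathrm iK'\Phi}+\vol(B)\sum_\iota\square_\iota F_\iota=\Bigl(\frac{\delta^{12}A}{\vol(\nabla\Phi)^2+\delta^{12}}+\mathcal R\Bigr)e^{\mathrm iK'\Phi}\,,
\end{equation}
where $|\mathcal R|+|\nabla\mathcal R|\le C^jK^{-1}\delta^{-C}\prod_i\omega_{l_i}$.
Here we used that at most three factors of $A$ are differentiated in each term, and we absorbed powers of $j$ into $C^j$.
We take $c_0$ so small that $K^{-1}\delta^{-C}\le\delta$.
Let $e_{\mathbf l}$ be the average over signs of the real part of~\eqref{eq:wkb}.
The gradient bound in~\eqref{eq:errors} follows from~\eqref{eq:omega}.

For the other bound, we show that $\nabla\Phi$ is rarely close to a matrix of rank one.
Fix the signs, the indices $l_3,\dots,l_j$, and a point $B$.
We need only consider tuples for which $B$ lies in the support of every $A_{l_i}$, and then $\vol(B)\ge\delta$.
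Because $p\ge4$, there is a $p\times2$ matrix $E$ with orthonormal columns such that $E^\top\sum_{i\ge3}\pm\nabla\Phi_{l_i}=0$.
Each $\nabla\Phi_l$ equals $\theta_l\theta_l^\top B$ times a scalar of modulus at least one.
Writing $H$ for the matrix with columns $\theta_{l_1},\theta_{l_2}$, we get
\[
\vol(\nabla\Phi)\ge|\det(E^\top\nabla\Phi)|\ge|\det(E^\top H)|\,|\det(E_B^\top H)|\vol(B)\,.
\]
Now $|\det(E^\top H)|=|E^\top\theta_{l_1}|\,|z\cdot\theta_{l_2}|$ for a unit vector $z$ that does not depend on $l_2$, and likewise for $E_B$.
By~\eqref{eq:count}, both determinants are at least $\delta^2$ in modulus, except for a fraction $O(\delta)$ of the pairs $(l_1,l_2)$.
For the other pairs, $\vol(\nabla\Phi)\ge\delta^5$, and~\eqref{eq:wkb} is at most $C^j\delta\prod_i\omega_{l_i}$ in modulus.
For the exceptional pairs it is at most $C^j\prod_i\omega_{l_i}$, and the sum of $\omega_{l_1}^2\omega_{l_2}^2$ over these pairs is $O(N^2\delta^{1/3})$ by H\"older's inequality and~\eqref{eq:omega}.
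Summing over $l_3,\dots,l_j$ and averaging over signs proves~\eqref{eq:errors}.

\textit{Step 3: the Riesz product.}
Let $\widetilde h_k=\sum_l\Theta_{kl}h_l$.
Since $\eta|\widetilde h_k|\lesssim\eta\sqrt K\to0$, the product $\Pi_s=\prod_k(1+\eta s_k\widetilde h_k)$ is nonnegative.
For nonempty $I=\{k_1,\dots,k_j\}\subset[N]$, put $s_I=\prod_{k\in I}s_k$ and
\[
\widetilde e_I=\sum_{\mathbf l\in[N]^j}\Theta_{k_1l_1}\cdots\Theta_{k_jl_j}e_{\mathbf l}\,,\qquad\cE_s=\sum_{I\ne\emptyset}\eta^{|I|}s_I\widetilde e_I\,.
\]
Expanding the product and using Steps~1 and~2, we find
\[
\frac{\Pi_s-1-\cE_s}{\vol}=\eta\sum_ks_k\widetilde g_k+G
\]
for an invisible $G$ supported in $\Omega$.
It thus suffices to show that $\E\|\cE_s\|_\infty\to0$ for uniformly random $s$.

By symmetry, $\sum_{|I|=j}\widetilde e_I^{\,2}\le\frac{4^j}{j!}\sum_{\mathbf l}e_{\mathbf l}^2$, and the same holds for gradients.
Bonami's hypercontractive inequality \citep[Chapter~9]{ODonnell} states that $(\E|\sum_Ic_Is_I|^r)^{2/r}\le\sum_I(r-1)^{|I|}c_I^2$ for $r\ge2$.
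With~\eqref{eq:errors}, it gives, for almost every $B$,
\[
(\E|\cE_s(B)|^r)^{1/r}\le e^{Cr\eta^2N}\delta^{1/6}\,,\qquad(\E|\nabla\cE_s(B)|^r)^{1/r}\le e^{Cr\eta^2N}K^C\,.
\]
The function $\cE_s$ is Lipschitz and supported in $\Omega\subset\RR^{2p}$.
For $r\ge4p$, the Gagliardo--Nirenberg inequality $\|F\|_\infty\le C_r\|F\|_r^{1-2p/r}\|\nabla F\|_r^{2p/r}$ and H\"older's inequality yield
\[
\E\|\cE_s\|_\infty\le C_r\,K^{Crc_1+C/r-c_0/12}\,,
\]
where $C$ depends on neither $r$ nor $c_1$.
The exponent is negative if we first take $r$ large and then take $c_1$ small.
\end{proof}

\section{The critical case $p=3$}\label{app:critical}
\begin{proof}[Proof of Theorem~\ref{thm:critical}]
As before, we may take $d=2$ and choose $M$.
We divide the design into about $\log n$ levels, each of which sees noise at its own frequency.
The second coordinate of the response records the level.

\textit{The instance.}
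Let $K_\ell=100^\ell$ for $1\le\ell\le J$, where $J\asymp\log n$ is the largest index with $K_J\le n^{1/10}$.
Let $G_\ell=K_\ell^{-1}\mathbb Z^2\cap[0,1)^2$.
Let $U_\ell$ consist of the points of $G_\ell$ at distance at least $(K_kK_\ell)^{-1/2}$ from $G_k$ for every $k<\ell$.
Level $k$ excludes at most $9K_kK_\ell$ points, so $\#U_\ell\ge K_\ell^2/2$.

The covariates of level $\ell$ are $t_\ell(1,u)$, where $u\in U_\ell$ and $t_\ell=1+1/K_\ell$.
For $\ell\ge2$ each is repeated $\lfloor nK_\ell^{-3}\rfloor$ times, and the remaining observations are spread evenly over level $1$.
Level $\ell$ then has $n_\ell\asymp n/K_\ell$ observations, and level $1$ ensures C4.
We write $x_i=t_\ell(1,u_i)$, where $\ell=\ell(i)$ is the level of $i$.

Under $Q^\star$, the first column $b$ of $B$ is uniform on the ball of radius $2$ in $\RR^3$, and the second column is $(1,0,0)^\top$.
Thus $B^\top x_i=t_\ell\,(b\cdot(1,u_i),1)$.
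Let $\zeta$ be smooth and supported in $[1/2,2]$, with $\zeta(1)=1$.
For independent uniform signs $s_i$, let $\phi_i=|\cdot|^2/2+\psi_i$, where
\[
\psi_i(y)=c_3s_i\sum_{k=1}^JK_k^{-2}\cos(K_ky_1/t_k)\,\zeta(K_k(y_2-1))\,.
\]
The summands have disjoint supports and bounded Hessians, and they vanish near the origin.
So C1--C3 hold for small $c_3$.

\textit{A competitor.}
Let $\chi\ge0$ be a nonzero smooth function supported in the unit ball of $\RR^3$, and let $\eps\in(0,1)$ be a constant.
Obtain $Q$ from $Q^\star$ by adding
\[
\sum_is_i\frac{\eps K_\ell}{n_\ell}\,\partial_{b_1}\bigl[\chi(b)\sin(K_\ell\,b\cdot(1,u_i))\bigr]
\]
to the density of $b$.
The squared sup norms of the summands add up to $O(K_J^5/n)=O(n^{-1/2})$.
By Hoeffding's inequality and a union bound over a net of polynomial size, there is an event $\mathcal G$ of probability $1-O(n^{-10})$ on which the density changes by at most half its value.
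The quantity $\cZ(Q)$ of Appendix~\ref{app:upper} makes sense for signed $Q$, and it is always $O(n)$.
Integrating by parts,
\begin{equation}\label{eq:gain}
\E\cZ(Q)=\frac{c_3\eps}n\sum_i\frac1{n_\ell}\int\chi(b)\sin^2(K_\ell\,b\cdot(1,u_i))\dd b\gtrsim\frac{\eps J}n\,.
\end{equation}

The $i$th summand changes the distribution function of $b\cdot(1,u_j)$ at $y$ by
\[
s_i\frac{\eps K_\ell}{n_\ell}\int_{\RR^2}\chi(y-z\cdot u_j,z)\sin\bigl(K_\ell(y+z\cdot(u_i-u_j))\bigr)\dd z\,.
\]
Integration by parts in $z$ bounds this by $C\eps K_\ell n_\ell^{-1}(1+K_\ell|u_i-u_j|)^{-4}$.
These changes are supported in a bounded interval on which, on the event $\mathcal G$, both densities are bounded below.
The Benamou--Brenier formula, applied to the linear interpolation of the two densities, then bounds $W_2^2$ by a constant times the squared $L^2$ distance between the distribution functions.
Hence
\[
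\E[\Delta^2(Q)\mathbf 1_{\mathcal G}]\lesssim\frac{\eps^2}n\sum_i\frac{K_\ell^2}{n_\ell^2}\sum_j(1+K_\ell|u_i-u_j|)^{-8}\,.
\]
In the inner sum, a level $k\ge\ell$ contributes $O(nK_k^{-3}(K_k/K_\ell)^2)$.
By the definition of $U_\ell$, a level $k<\ell$ contributes $O(nK_k^{-3}(K_k/K_\ell)^4)$.
The inner sum is therefore $O(nK_\ell^{-3})=O(n_\ell K_\ell^{-2})$, and
\begin{equation}\label{eq:cost}
\E[\Delta^2(Q)\mathbf 1_{\mathcal G}]\lesssim\eps^2J/n\,.
\end{equation}

\textit{Conclusion.}
Apply~\eqref{eq:basic}, in which now $\widehat\pi_i=Q^\star_{x_i}$, with the competitor $Q$ on $\mathcal G$ and $Q^\star$ on its complement.
For a small constant $\eps$, \eqref{eq:gain} and~\eqref{eq:cost} give
\[
\E\cZ(\widehat Q)\ge\E\bigl[\bigl(\cZ(Q)-\tfrac\beta2\Delta^2(Q)\bigr)\mathbf 1_{\mathcal G}\bigr]\ge c\,\frac{\log n}n\,.
\]
On the other hand, Proposition~\ref{prop:process} shows that, for every $\kappa\ge1$,
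\[
\E\cZ(\widehat Q)\le\kappa\,\E\Delta^2(\widehat Q)+\frac{C\log n}{\kappa n}+\frac C{n^2}\,.
\]
Taking $\kappa$ to be a large constant proves the theorem.
\end{proof}

\end{document}
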